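\documentclass[a4paper]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\WW}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Ec}{\mathcal E}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\OP}{O_{\P}}
\newcommand{\oP}{o_{\P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We prove a Brenier theorem for the adapted Wasserstein distance in continuous time. Let $Z$ be any square integrable process adapted to a Brownian filtration, and let $G$ be an independent Gaussian process of infinite multiplicity, such as a small multiple of the diagonal of a Brownian sheet. For every non-degenerate diffusion with absolutely continuous initial law there is exactly one optimal bicausal coupling with $Z+G$. It is given by an adapted map, which is the gradient of a convex functional on the space of $L_2$-processes. The result holds in all dimensions and assumes no regularity of $Z$. As a consequence, every Brownian process can be approximated by laws on path space that are transport regular for all elliptic diffusions at once.

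In contrast to discrete time, the targets must be restricted: for every source, the conclusion fails for some Brownian motion with a bounded path-dependent drift that admits a strong solution.

\medskip
\noindent\emph{keywords: adapted optimal transport, Brenier's theorem, Monge problem, strong solution, Bellman equation, Tsirelson's equation.}
\end{abstract}

\title[A Brenier theorem in continuous time]{A Brenier Theorem for Adapted Transport in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H=L_2([0,1];\R^d)$. A \emph{filtered process} is a progressive $\R^d$-valued process $X$ with $\E\|X\|_H^2<\infty$, together with its filtration. Probability spaces are standard Borel, filtrations are completed and right-continuous, and a law on path space carries its canonical filtration. A coupling of two filtered processes is \emph{bicausal} if the martingales of either filtration remain martingales in the joint filtration. The adapted Wasserstein distance is given by
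\begin{equation}\label{eq:AW}
\AW_2^2(X,Y)=\min_{\pi\text{ bicausal}}\E_\pi\int_0^1|X_t-Y_t|^2\,dt .
\end{equation}
Our targets $Y$ carry their natural filtration. A bicausal coupling is then of \emph{Monge type} if it makes $Y$ adapted to the filtration of $X$.

Brenier's theorem \cite{Br} gives a condition on the source alone under which quadratic optimal transport to every target is unique and of Monge type. Beiglb\"ock, Pammer and Schrott \cite{BPS} set out to find a counterpart for $\AW_2$. They construct such \emph{transport regular} sources on iterated Wasserstein spaces from a Brownian sheet. They also show that a generic pair of laws with finitely many time steps has a unique optimal bicausal coupling, given by a bi-adapted map. Their arguments rest on an induction over the time steps. In continuous time this induction is not available, and there is a new obstacle. A coupling can be described by a feedback rule and still fail to be a map, because the resulting stochastic equation has no strong solution.

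We show that a small Gaussian perturbation of an arbitrary Brownian source removes this obstacle for diffusion targets.

\begin{definition}\label{def:diff}
A \emph{non-degenerate diffusion} is the solution of
\[
dY_t=b(t,Y_t)\,dt+\sigma(t,Y_t)\,dB_t,\qquad \E|Y_0|^2<\infty,
\]
where $B$ is an $m$-dimensional Brownian motion, $b$ and $\sigma$ are continuous and have bounded continuous $y$-derivatives of orders $1,2,3$, and $cI_m\le\sigma^\top\sigma\le CI_m$ for some $c,C>0$. It is \emph{elliptic} if $m=d$.
\end{definition}

Let $W=(W^i)_{i\ge1}$ be independent Brownian motions. A \emph{Brownian process} is a filtered process $Z$ with the filtration of $W$. Let $U=(U^i)_{i\ge1}$ be further independent Brownian motions, started from independent standard normal variables, and set
\begin{equation}\label{eq:G}
G_t=\sum_i k_i(t)\,U^i_t,\qquad\text{where }\sum_i\|k_i\|_H^2<\infty\text{ and the }k_i\text{ span a dense subspace of }H.
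\end{equation}
An example is $G_t=\epsilon\,\mathbb B(1+t,t)$, where $\mathbb B$ is an $\R^d$-valued Brownian sheet and $\epsilon>0$. We give $Z+G$ the filtration of $(W,U)$, and write $L_{2,ad}$ for the Hilbert space of square integrable progressive processes of this filtration.

\begin{theorem}[Brenier theorem in continuous time]\label{thm:main}
Let $Z$ be a Brownian process and $X=Z+G$. For every non-degenerate diffusion $Y$ with absolutely continuous initial law, \eqref{eq:AW} has a unique minimizer, and this minimizer is of Monge type.

Moreover, it is given by $Y=\nabla\overline\phi(X)$, the Fr\'echet derivative of a convex Lipschitz functional $\overline\phi:L_{2,ad}\to\R$ which takes equal values on processes at $\AW_2$-distance zero.
\end{theorem}

The process $Z$ need not be continuous, Markovian or Malliavin differentiable. The same $G$ works for all $Z$ and all $Y$, and it can be arbitrarily small.

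\subsection{Transport regular laws on path space}

The sources can also be chosen naturally filtered, and such that they work for all initial laws.

\begin{theorem}\label{thm:dense}
For every Brownian process $Z$ and every $\eta>0$ there is a law $\mu$ on $C([0,1];\R^d)$ with $\AW_2(Z,\mu)<\eta$ and the following property. If $\nu$ is the law of an elliptic diffusion, then $\mu$ and $\nu$ have exactly one optimal bicausal coupling, and it is induced by an adapted map.
\end{theorem}

\subsection{No source is regular for all targets}

Some restriction on the target is obviously needed, since a process with jumps need not be adapted to a Brownian filtration. The next result shows that a restriction is needed even among laws which are equivalent to Wiener measure and have a Brownian filtration.

\begin{theorem}\label{thm:no}
For every filtered process $X$, at least one of the following holds.
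\begin{enumerate}
\item Some optimal coupling of $X$ with Brownian motion is not of Monge type.
\item There is a non-anticipating path-dependent drift $b$ with $|b|\le1$ such that $dY_t=b(t,Y)\,dt+dB_t$, $Y_0=0$, has a strong solution which generates the filtration of $B$, and no optimal coupling of $X$ with $Y$ is of Monge type.
\end{enumerate}
For $X=Z+G$ the second alternative holds.
\end{theorem}

Thus the continuous-time Brenier theorem is true for diffusion targets, and false for every source once general path dependence is allowed. We do not know whether the assumption on the initial law in Theorem~\ref{thm:main} can be dropped.

\subsection{Idea of the proof}

Problem \eqref{eq:AW} is a control problem for the correlation of $B$ with $(W,U)$. The term $G$ rewards correlation with $U$. This makes the Hamiltonian strictly convex and singles out one optimal feedback. Since $Z$ is arbitrary, we have no regularity estimate for this feedback. We prove directly that two almost optimal trajectories cannot branch.

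Along an optimal trajectory, the Hessian of the value function is a supermartingale up to controlled errors. It is therefore almost constant during most of the periods in which the distance of two trajectories passes from one small scale to the next. In such a period we steer the trajectory by a Girsanov change of $U$, which leaves $Z$ unaffected. This shows that the value function agrees with its second order Taylor polynomial in all directions that can be steered. These include, up to a small error, the directions in which the trajectories separate. But separation forces a strict excess over the Taylor polynomial.

\subsection{Related literature}

Brenier theorems for laws of random measures are due to Emami--Pass \cite{EP}, Pinzi--Savar\'e \cite{PS} and \cite{BPS}. The use of a Brownian sheet to produce regular sources, and the description of optimizers by convex adapted-law invariant functionals, are taken from \cite{BPS}.

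Causal transport in continuous time goes back to Lassalle \cite{La}. We use the strict distance \eqref{eq:AW}; a relaxed version is studied in \cite{BBPSZ}. The formulation as a control problem for correlations is due to Bion-Nadal--Talay \cite{BT}. Optimal couplings have been identified for scalar equations under monotonicity, where the synchronous coupling is optimal \cite{BT,BKR,HR,JL25,JL26}, and for Gaussian processes \cite{JL25}. Cont--Lim \cite{CL}, building on \'Emery \cite{Em}, describe the bicausal Monge couplings of diffusions and prove that they are dense. This gives equality of the Monge and Kantorovich values, but no optimal map.

The value function of our problem formally solves a stochastic Bellman equation in the sense of Peng \cite{Pe}, with controlled diffusion. See \cite{Qi} for viscosity solutions, and \cite{LTY} for Schauder theory when the diffusion is not controlled. We use no result on such equations. That second derivatives are subsolutions is the starting point of the Evans--Krylov theorem \cite{Ev,Kr}. Steering by a change of measure is Bismut's idea \cite{Bi}, and the log-determinant bound in Section~\ref{sec:stab} is familiar from least squares estimation \cite{LW}.

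Theorem~\ref{thm:no} is based on Tsirelson's equation \cite{Ts,Yo}. Particular control problems whose optimizers solve equations without strong solutions appear in \cite{WZ,CR}. The point here is that such an equation can be forced on every source.

\subsection{Organization of the paper}

Section~\ref{sec:control} turns \eqref{eq:AW} into a control problem. Section~\ref{sec:smooth} approximates it by smooth problems and collects uniform estimates. Section~\ref{sec:stab} contains the main step, the stability of almost optimal controls. Theorems~\ref{thm:main} and~\ref{thm:dense} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:no} proves Theorem~\ref{thm:no} and can be read independently. A martingale lemma is kept for the appendix.

\section{Bicausal couplings as controls}\label{sec:control}

In Sections~\ref{sec:control}--\ref{sec:proofs} we fix $X=Z+G$ and a non-degenerate diffusion $Y$ with initial law $\nu_0$. We assume one of the following.
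\begin{enumerate}
\item[(A)] $\nu_0$ is absolutely continuous.
\item[(B)] $Y$ is elliptic, and $Z$ is adapted to the filtration of $(W_t-W_{t\wedge t_0})_t$ for some $t_0\in(0,1)$.
\end{enumerate}
For matrices we write $M:M'=\tr(M{M'}^\top)$ and $|M|^2=M:M$.

Minimizing \eqref{eq:AW} amounts to maximizing $\E\langle X,Y\rangle_H$. The set of bicausal couplings is weakly compact, and since the marginals are fixed, $\pi\mapsto\E_\pi\langle X,Y\rangle_H$ is continuous on it; see \cite[Section 3]{JL26}.

As $\sigma$ has full column rank, $Y$ and $(Y_0,B)$ generate the same filtration. A bicausal coupling is therefore a realization of $W,U,Y_0,B$ with a common filtration $(\G_t)$ for which $(W,U-U_0)$ and $B$ are Brownian motions and $U_0,Y_0$ are $\G_0$-measurable, cf.\ \cite{CL}. Let $r_t\,dt$ be the covariation of $B$ with $(W,U)$. On an extension of the space, $B-\int r\,d(W,U)=\int(I-rr^\top)^{1/2}dW^\perp$ for an $m$-dimensional Brownian motion $W^\perp$ independent of $(W,U)$. Hence
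\[
dB=\rho\,d\WW,\qquad \WW=(W,U-U_0,W^\perp),\qquad\rho\rho^\top=I_m .
\]
We call a progressive $m\times\infty$ matrix process $\rho$ with $\rho\rho^\top=I_m$ a \emph{control}. Conversely, every control defines a bicausal coupling.

Put $u(t,y;s)=\E[Y_s\mid Y_t=y]$ for $t\le s$. Let $N(t,y)$ be the $m\times\infty$ matrix whose column belonging to $U^i$ is
\[
\sigma(t,y)^\top\int_t^1\nabla_yu(t,y;s)^\top k_i(s)\,ds,
\]
and whose other columns vanish.

\begin{lemma}\label{lem:control}
For every bicausal coupling,
\begin{equation}\label{eq:split}
\E\langle X,Y\rangle_H=\E\Big\langle\sum_ik_iU_0^i,\;u(0,Y_0;\cdot)\Big\rangle_H+\J(\rho),\qquad
\J(\rho):=\E\int_0^1\big(Z_t\cdot Y_t+N(t,Y_t):\rho_t\big)\,dt .
\end{equation}
The function $N$ and its first two $y$-derivatives are bounded and continuous. For each $T<1$ there is $c_T>0$ such that $NN^\top\ge c_TI_m$ on $[0,T]\times\R^d$.
\end{lemma}

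\begin{proof}
By differentiability of the flow, $u$ has bounded continuous $y$-derivatives of orders $1,2,3$. This gives the regularity of $N$. The backward equation yields
\[
Y_s=u(0,Y_0;s)+\int_0^s\nabla_yu(t,Y_t;s)\,\sigma(t,Y_t)\rho_t\,d\WW_t,
\]
and \eqref{eq:split} follows from It\^o's isometry and Fubini's theorem.

For a unit vector $e$ we have $|N^\top e|^2=\sum_i\langle k_i,g\rangle_H^2$, where $g=1_{[t,1]}\nabla_yu(t,y;\cdot)\sigma(t,y)e$. The matrix $\nabla_yu(t,y;s)$ is the mean of the Jacobian of the flow. It equals $I$ at $s=t$ and is Lipschitz in $s$, uniformly in $(t,y)$. So for $t\le T$ the functions $g$ lie in a compact subset of $H\setminus\{0\}$. On this set $\sum_i\langle k_i,g\rangle_H^2$ is continuous, and positive by \eqref{eq:G}.
\end{proof}

\section{Smooth approximation}\label{sec:smooth}

\subsection{The approximating problems}

Add to the space independent Brownian motions $W^\circ$ (countably many) and $\bar W^\circ$ (of dimension $d$). Controls are not correlated with them, but may depend on their past.

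Let $\chi:\R^d\to\R^d$ be smooth and compactly supported, and equal to the identity near $0$. Put $\chi_n(y)=n\chi(y/n)$. Let $b_n,\sigma_n,N_n\in C_b^\infty$ be mollifications, at a sufficiently small scale, of
\[
b(t,\chi_n(y)),\qquad\sigma(t,\chi_n(y)),\qquad N\big((1-\tfrac1n)t,\chi_n(y)\big),
\]
where we keep only finitely many, but sufficiently many, columns of $N$. These functions converge locally uniformly to $b,\sigma,N$. The functions $\sigma_n,N_n$, and the first two $y$-derivatives of $b_n,\sigma_n,N_n,\chi_n$, are bounded uniformly in $n$. We have $\sigma_n^\top\sigma_n\ge c/2$, and $N_nN_n^\top\ge c_T/2$ on $[0,T]\times\R^d$. For fixed $n$, the matrix $N_nN_n^\top$ is uniformly positive on all of $[0,1]\times\R^d$.

Simple processes built from smooth functions of finitely many increments of $W$ are dense among Brownian processes. Smoothing the indicator functions of the time intervals involved, we find $z_n\in C_b^\infty$, numbers $\theta_n\downarrow0$ and finite-dimensional processes
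\[
w^n_t=\int_0^t\Lambda_n(s)\,d\WW_s+\theta_nW^\circ_t\qquad\text{with}\qquad\E\int_0^1|z_n(t,w_t^n)-Z_t|^2dt\to0 .
\]
Here $\Lambda_n$ is smooth and deterministic, its non-zero columns belong to finitely many $W^i$, and $w^n$ uses the appropriate number of coordinates of $W^\circ$. Under (B) we take $\Lambda_n=0$ on $[0,t_0]$.

The $n$-th problem has the state equation and reward
\begin{gather}
dY^n=b_n(t,Y^n)\,dt+\sigma_n(t,Y^n)\rho\,d\WW+\theta_nd\bar W^\circ,\qquad Y_0^n=Y_0,\label{eq:state}\\
\J_n(\rho)=\E\int_0^1\big(z_n(t,w^n_t)\cdot\chi_n(Y_t^n)+N_n(t,Y_t^n):\rho_t\big)\,dt.\notag
\end{gather}
The law of $(Y,Y^n)$ does not depend on the control or on the joint law of $(U_0,Y_0)$, and $\E\sup_t|Y^n_t-Y_t|^2\to0$. By Cauchy--Schwarz there are $\delta_n\to0$ such that, for all couplings,
\begin{equation}\label{eq:unif}
|\J(\rho)-\J_n(\rho)|\le\delta_n .
\end{equation}

We now drop the index $n$. The Bellman equation for $V(t,w,y)$ is
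\begin{equation}\label{eq:HJB}
\partial_tV+\mathcal LV+z\cdot\chi+\sup_{\rho\rho^\top=I}M:\rho=0,\qquad V(1,\cdot)=0,
\end{equation}
where
\[
\mathcal L=\tfrac12(\Lambda\Lambda^\top+\theta^2I):\nabla_w^2+\tfrac12(\sigma\sigma^\top+\theta^2I):\nabla_y^2+b\cdot\nabla_y,\qquad M=\sigma^\top V_{yw}\Lambda+N .
\]
This equation is uniformly parabolic, and its coefficients are bounded together with their derivatives, uniformly in $\rho$. By Krylov's theorem \cite[Section 6.4]{Kr}, such a Cauchy problem has a bounded solution for which $\partial_tV,\nabla V,\nabla^2V$ are bounded and H\"older continuous.

The two summands of $M$ occupy different columns, so $MM^\top\ge NN^\top$. The supremum in \eqref{eq:HJB} equals $\tr S$ and is attained at $\rho^*$, where
\[
S=(MM^\top)^{1/2},\qquad\rho^*=S^{-1}M .
\]
The nonlinearity is thus smooth, and Schauder estimates give $V\in C_b^\infty$, with bounds that depend on $n$. In particular \eqref{eq:state} with the feedback $\rho^*$ has a unique strong solution. By It\^o's formula, every control satisfies
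\begin{equation}\label{eq:verif}
\int V(0,0,y)\,\nu_0(dy)-\J_n(\rho)=\E\int_0^1\gamma_t\,dt,\qquad\gamma:=\tr S-M:\rho\ge0,
\end{equation}
where $\gamma$ is evaluated along the state of that control.

\subsection{Uniform estimates}

Until the end of Section~\ref{sec:stab}, $\rho$ and $Y$ denote the \emph{optimal} control and state of the $n$-th problem. Coefficients without arguments are evaluated at $(t,w_t,Y_t)$. Constants $C$ do not depend on $n$. The symbols $\OP,\oP$ refer to tightness and to convergence to zero in probability as $n\to\infty$. For processes they are meant uniformly on the time interval under consideration.

Set
\begin{gather*}
p=\nabla_yV,\qquad A=\nabla_y^2V,\qquad q=V_{yw}\Lambda+A\sigma\rho,\\
K_t^2=1+\E\Big[\int_0^1|z(s,w_s)|^2ds\Bigm|\G_t\Big],\qquad\Xi=K+|z|+|q|,
\end{gather*}
and define the Taylor remainder
\[
\beta_t(h)=V(t,w_t,Y_t+h)-V(t,w_t,Y_t)-p_t\cdot h,\qquad h\in\R^d .
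\]
From $M=S\rho$ we get
\begin{equation}\label{eq:foc}
N+\sigma^\top q=(S+\sigma^\top A\sigma)\rho .
\end{equation}

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item $|p_t|\le CK_t$, and $h\mapsto\beta_t(h)+CK_t|h|^2$ is convex and non-negative.
\item $\E\int_0^1\Xi_t^2\,dt\le C$ and $|S_t|\le C\,\Xi_t$.
\item For deterministic vectors $e=e_n\to0$ we have $\beta_0(e)=\OP(|e|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $V(t,w_t,y)$ is the supremum over controls of the expected reward after time $t$. For a fixed control, the first two derivatives of the state with respect to $y$ have bounded moments. So the first two derivatives of the reward are bounded by $CK_t$. Hence the supremum is $CK_t$-Lipschitz and $CK_t$-semiconvex in $y$.

(2) Freeze $\rho$ at its optimal value at a given point. The expression in \eqref{eq:HJB} is then maximal in $y$ at that point, so its $y$-gradient vanishes. It\^o's formula gives
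\begin{equation}\label{eq:adjoint}
dp^i=-\big(z\cdot\partial_i\chi+\partial_iN:\rho+p\cdot\partial_ib+q:(\partial_i\sigma)\rho\big)\,dt+q^i\,d\WW+dm^{\circ,i},
\end{equation}
where $m^\circ$ is a stochastic integral with respect to $(W^\circ,\bar W^\circ)$. Apply It\^o's formula to $|p|^2$ and use $p_1=0$. This yields $\E\int|q|^2\le C\,\E\int K(K+|z|+|q|)$, hence the first bound. By \eqref{eq:foc}, $|S+\sigma^\top A\sigma|\le C\Xi$. Since $S\ge0$ and $A\ge-CK$, the second bound follows.

(3) By (1), the function $f=V(0,0,\cdot)$ is $C$-Lipschitz and $C$-semiconvex. Write $D_ef(y)=f(y+e)+f(y-e)-2f(y)$. Then $-C|e|^2\le\beta_0(e)\le D_ef(Y_0)+C|e|^2$. For a non-negative test function $\varphi$,
\[
\int\varphi\,D_ef\,dy=\int(f-f(0))\,D_e\varphi\,dy\le C_\varphi|e|^2 .
\]
So $|e|^{-2}D_ef$ is bounded in $L^1_{\rm loc}(dy)$. This proves the claim under (A).

Under (B) we have $M=N$ on $[0,t_0]$, so \eqref{eq:HJB} is linear there. Let $P_{0,t}$ be the transition operators of the $y$-part of $\mathcal L$. Then
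\[
f=P_{0,t_0}\,\E V(t_0,w_{t_0},\cdot)+\int_0^{t_0}P_{0,t}\big(\E z(t,w_t)\cdot\chi+\tr(NN^\top)^{1/2}(t,\cdot)\big)\,dt .
\]
The second derivatives of the integral are bounded by $C$. The function $\E V(t_0,w_{t_0},\cdot)$ is $C$-Lipschitz by (1). By ellipticity, the Bismut--Elworthy--Li formula \cite{EL} gives $\|\nabla^2P_{0,t_0}g\|_\infty\le Ct_0^{-1/2}\|\nabla g\|_\infty$. Hence $|\nabla^2f|\le C$.
\end{proof}

Write $\rho^U$ for the block of $\rho$ that belongs to $U$, and put
\[
\kappa=\rho^U(\rho^U)^\top=S^{-1}NN^\top S^{-1}.
\]
For $T<1$, on $[0,T]$ we have, with $c>0$ depending on $T$,
\begin{equation}\label{eq:kappa}
S\ge cI,\qquad cS^{-2}\le\kappa\le I .
\end{equation}

\subsection{The Taylor remainder along a second trajectory}

\begin{lemma}\label{lem:ito}
Let $\rho'$ be a control, let $v$ be progressive with $\int_0^1|v|\,dt<\infty$, and let
\[
dY'=b(t,Y')\,dt+\sigma(t,Y')(\rho'\,d\WW+v\,dt)+\theta\,d\bar W^\circ .
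\]
Put $h=Y'-Y$ and $\xi=\rho'-\rho$. Primes on coefficients denote evaluation along $(Y',\rho')$. Then $\beta_t(h_t)$ is a continuous semimartingale with drift
\begin{equation}\label{eq:drift}
-\gamma'+\tfrac12\,\xi:(S+\sigma^\top A\sigma)\xi+\nabla\beta_t(h)\cdot\sigma'v+O\big(\Xi|h|(|h|+|\xi|)\big).
\end{equation}
If $\xi=0$, its integrand with respect to $U$ is $\big(\nabla\beta_t(h)^\top\sigma'-h^\top A\sigma\big)\rho^U$.
\end{lemma}

\begin{proof}
By \eqref{eq:HJB}, the drift of $V(t,w_t,Y'_t)$ is
\[
-z\cdot\chi'-N':\rho'-\gamma'+(\nabla_yV)'\cdot\sigma'v,
\]
and the drift of $V(t,w_t,Y_t)$ is $-z\cdot\chi-N:\rho$. By \eqref{eq:adjoint}, the drift of $p\cdot h$ is
\[
-\big(z\cdot\partial_h\chi+\partial_hN:\rho+p\cdot\partial_hb+q:(\partial_h\sigma)\rho\big)+p\cdot(b'-b+\sigma'v)+q:(\sigma'\rho'-\sigma\rho).
\]
Subtract, and expand $\chi,N,b,\sigma$ around $Y$. Up to the stated error, what remains is
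\[
-\gamma'-(N+\sigma^\top q):\xi+\nabla\beta_t(h)\cdot\sigma'v .
\]
Both controls have orthonormal rows, so $\rho\xi^\top+\xi\rho^\top=-\xi\xi^\top$. Together with \eqref{eq:foc} this gives \eqref{eq:drift}.

If $\xi=0$, the three processes have the $U$-integrands $(\nabla_yV)'^\top\sigma'\rho^U$, $p^\top\sigma\rho^U$ and $p^\top(\sigma'-\sigma)\rho^U+h^\top A\sigma\rho^U$. The last claim follows.
\end{proof}

For a continuous path $x$, let $\mathcal N_\eta(x)$ be the maximal number of intervals with disjoint interiors on which $x$ oscillates by more than $\eta$. We call a sequence of continuous processes \emph{tame} if $\sup|x|=\OP(1)$ and $\mathcal N_\eta(x)=\OP(1)$ for every $\eta>0$. Sequences that are tight in path space are tame, and so are sequences whose initial value and total variation are $\OP(1)$. Tameness is preserved by adding $\oP(1)$ and by applying a fixed continuous function to finitely many tame sequences.

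\begin{lemma}\label{lem:tame}
The processes $K$ and $A$ are tame. For deterministic $R=R_n\downarrow0$ and fixed $L$, the Lipschitz constant of $a\mapsto R^{-2}\beta_t(Ra)$ on $\{|a|\le L\}$ is $\OP(1)$, uniformly in $t$.
\end{lemma}

\begin{proof}
For $K$, apply Lemma~\ref{lem:sub}(1) to the martingale $K_0^2-K^2$.

Let $e=e_n\to0$. Let $Y+h^e$ be the state with control $\rho$ and initial value $Y_0+e$. Then $h^e_t=J_te+\OP(|e|^2)$, where $J$ is the Jacobian of the flow. Both $J$ and $J^{-1}$ solve linear equations with uniformly bounded coefficients, so they are tight in path space. Lemma~\ref{lem:ito} with $\xi=0$ and $v=0$ gives
\[
|e|^{-2}\beta_t(h_t^e)=|e|^{-2}\beta_0(e)-x_t+y_t .
\]
Here $x$ is a local submartingale starting at $0$, and $y$ starts at $0$ and has total variation $\OP(1)$. By Lemma~\ref{lem:apriori}(1) and (3), $\sup x=\OP(1)$. So $x$ is tame by Lemma~\ref{lem:sub}(1), and therefore $|e|^{-2}\beta_t(h_t^e)$ is tame.

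Fix a unit vector $e_0$ and take $e=r_ne_0$. Since $V$ is smooth for each $n$, we can let $r_n\to0$ so fast that
\[
2r_n^{-2}\beta_t(h^e_t)=(J_te_0)^\top A_tJ_te_0+\oP(1).
\]
By polarization $J^\top AJ$ is tame, and hence so is $A$.

Next take $e=\pm L'Re_i$ for the standard basis vectors $e_i$. If $L'$ is large, then with probability close to one the convex hull of the $2d$ points $h_t^e$ contains the ball of radius $2LR$ for all $t$. At these points $\beta_t=\OP(R^2)$. So the non-negative convex function $\beta_t+CK_t|\cdot|^2$ is $\OP(R^2)$ on that ball. Its Lipschitz constant on the ball of radius $LR$ is therefore $\OP(R)$.
\end{proof}

\section{Stability of almost optimal controls}\label{sec:stab}

\begin{proposition}\label{prop:stab}
For each $n$ let $\rho'$ be a control with $\J_n(\rho)-\J_n(\rho')\to0$, and let $Y'$ be its state. Then $\sup_{t\le T}|Y'_t-Y_t|\to0$ in probability for every $T<1$.
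\end{proposition}

\begin{proof}
Write $\Delta=Y'-Y$ and $\xi=\rho'-\rho$. By \eqref{eq:verif} there are positive numbers $\delta\to0$ with $\E\int_0^1\gamma'\,dt\le\delta$. We use \eqref{eq:kappa} on $[0,(1+T)/2]$.

\medskip
\emph{Step 1: choice of a scale.}
Put $r_j=\delta^{3^{-j}}$ for $0\le j\le\ell+1$, where $\ell=\ell_n\to\infty$ so slowly that $r_{\ell+1}\to0$. Let $\tau(r)=\inf\{t\le T:|\Delta_t|\ge r\}$, with $\inf\emptyset=\infty$. For $1\le j\le\ell$ set
\[
I_j=[\tau(r_{j-1}),\ \tau(r_j)\wedge T+r_j],
\]
which is empty if $\tau(r_{j-1})=\infty$. The coefficients of $\Delta$ are bounded while $|\Delta|\le1$. Hence
\[
\P\big(\tau(r_{j+1})<\tau(r_j)+r_j\big)\le Cr_j/r_{j+1}^2=Cr_{j+1},
\]
and the sum of these probabilities tends to $0$. So with probability $1-o(1)$, intervals $I_j$ whose indices have the same parity have disjoint interiors.

The process $\Theta_t=(A_t,K_t,\sigma(t,Y_t),\int_0^t\Xi^2ds)$ is tame. For every $\eta>0$,
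\[
\frac1\ell\sum_{j=1}^\ell\E\big[1\wedge\osc_{I_j}\Theta\big]\le\eta+\E\big[1\wedge2\mathcal N_\eta(\Theta)/\ell\big]+o(1)=\eta+o(1).
\]
We can therefore choose a deterministic $j=j_n$ such that $\osc_{I_j}\Theta=\oP(1)$. As $\Xi\ge1$, the length of $I_j$ is then $\oP(1)$ as well.

Put $R=r_j$, so that $R\to0$ and $\delta\le R^3$. Define
\[
\tau_0=\tau(R^3),\qquad\tau_1=T\wedge\tau(R)\wedge\inf\Big\{t\ge\tau_0:\int_{\tau_0}^t|\xi|^2ds=R^2\Big\},
\]
and $I=[\tau_0,\tau_1]$, $I^+=[\tau_0,\tau_1+R]\subseteq I_j$. On $\{\tau_0=\infty\}$ there is nothing to prove, and all statements about these intervals are void there. Write $\bar A,\bar\sigma$ for the values of $A,\sigma$ at $\tau_0$, and introduce the \emph{excess}
\[
\Ec_t(a)=R^{-2}\beta_t(Ra)-\tfrac12a^\top\bar Aa .
\]
We have $\Ec_t(0)=0$. By Lemma~\ref{lem:tame},
\begin{equation}\label{eq:lip}
\text{on each fixed ball, the Lipschitz constant of $\Ec_t$ is $\OP(1)$, uniformly in $t$.}
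\end{equation}
For $t\in I$ put
\[
\zeta_t=R^{-1}\int_{\tau_0}^t\xi\,d\WW,\qquad\Gamma_t=R^{-2}\int_{\tau_0}^t|\xi|^2\kappa\,ds .
\]
Then $\zeta=\OP(1)$ and $0\le\Gamma\le I_m$. On $I$ we have $|\Delta|\le R$ and $d\Delta=\sigma\xi\,d\WW+O(|\Delta|)\,d\WW+O(|\Delta|)\,dt$. Since $|\Delta_{\tau_0}|=R^3$ and $I$ is short,
\begin{equation}\label{eq:zeta}
\Delta/R=\bar\sigma\zeta+\oP(1)\qquad\text{on }I.
\end{equation}

\medskip
\emph{Step 2: separation creates excess.}
By Lemma~\ref{lem:ito} with $v=0$, the drift of $R^2\Ec_t(\Delta_t/R)$ on $I$ is
\[
\tfrac12\,\xi:S\xi-\gamma'+\tfrac12\,\sigma\xi:(A-\bar A)\sigma\xi+O\big((\Xi+|\bar A|)|\Delta|(|\Delta|+|\xi|)\big).
\]
All terms but the first have absolute integral $\oP(R^2)$ over $I$. This follows from $\delta\le R^3$, from $\int_I|\xi|^2\le R^2$, and from Step~1 and Cauchy--Schwarz. The initial value of $\Ec_t(\Delta_t/R)$ is $\oP(1)$ by \eqref{eq:lip}. Hence on $I$
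\begin{equation}\label{eq:excess}
\Ec_t(\Delta_t/R)=\text{local martingale}+\frac1{2R^2}\int_{\tau_0}^t\xi:S\xi\,ds+\oP(1),
\end{equation}
where the local martingale starts at $0$. The left-hand side is $\OP(1)$ by \eqref{eq:lip}. So Lemma~\ref{lem:sub}(1) gives
\begin{equation}\label{eq:energy}
\int_I\xi:S\xi\,ds=\OP(R^2).
\end{equation}

\medskip
\emph{Step 3: there is no excess in directions that can be steered.}
We claim that for each fixed $\lambda\in\R^m$,
\begin{equation}\label{eq:steer}
\Ec_t(\bar\sigma\Gamma_t\lambda)=\oP(1)\qquad\text{on }I.
\end{equation}
Define
\[
v=R^{-1}|\xi|^2\kappa\lambda\ \text{ on }I,\qquad v=-\Gamma_{\tau_1}\lambda\ \text{ on }I^+\setminus I,\qquad v=0\ \text{ elsewhere}.
\]
The process $a_t=R^{-1}\int_{\tau_0}^tv\,ds$ equals $\Gamma_t\lambda$ on $I$, returns to $0$ at the end of $I^+$, and has total variation at most $2|\lambda|$. Let $g=-(\rho^U)^\top\kappa^{-1}v$, so that $\rho^Ug=-v$ and $|g|^2=v^\top\kappa^{-1}v$. Since $|\xi|^2\le4m$ and $\kappa\le I$, we have $\int_I|g|^2\le4m|\lambda|^2$. By \eqref{eq:kappa} and Lemma~\ref{lem:apriori}(2),
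\[
\int_{I^+\setminus I}|g|^2ds\le C|\lambda|^2\int_{I^+}\Xi^2ds=\oP(1).
\]
We switch off $v$ and $g$ when $\int|g|^2$ reaches $4m|\lambda|^2+1$. This happens with probability $o(1)$.

Let $\Q$ be the Girsanov measure under which $U-\int g\,dt$ is a Brownian motion. The other noises remain Brownian motions under $\Q$. The densities $d\Q/d\P$ and $d\P/d\Q$ have bounded second moments. So the symbols $\oP$ and $\OP$ have the same meaning under both measures.

Let $Y+h$ solve the equation of Lemma~\ref{lem:ito} with the \emph{optimal} control $\rho$ and the drift $v$, with $h=0$ up to $\tau_0$. By Gronwall's lemma $h=\OP(R)$. Since $I^+$ is short and $\sigma$ is almost constant on it,
\[
h=R\,\bar\sigma a+\oP(R)\qquad\text{on }I^+ .
\]
The $\Q$-drift of $\beta_t(h_t)$ is its $\P$-drift plus the $U$-integrand applied to $g$. By Lemma~\ref{lem:ito} the terms containing $\nabla\beta$ cancel, and the $\Q$-drift is
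\[
-\gamma^h+h^\top A\sigma v+O(\Xi|h|^2),
\]
where $\gamma^h\ge0$ is $\gamma$ evaluated along $(Y+h,\rho)$. The last term integrates to $\oP(R^2)$. As $A$ is almost constant on $I^+$, the middle term integrates to $\frac12R^2(\bar\sigma a_t)^\top\bar A\,\bar\sigma a_t+\oP(R^2)$. Using \eqref{eq:lip} we obtain
\[
\Ec_t(\bar\sigma a_t)=-x_t+\oP(1)\qquad\text{on }I^+,
\]
where $x$ is a local $\Q$-submartingale starting at $0$.

At the end of $I^+$ we have $a=0$ with probability $1-o(1)$, so there $x=\oP(1)$. By Lemma~\ref{lem:apriori}(1),
\[
x\le C(K_{\tau_0}+|\bar A|)|\lambda|^2+\oP(1)\qquad\text{on }I^+.
\]
Apply Lemma~\ref{lem:sub}(3) to $x$ multiplied by the indicator of the $\G_{\tau_0}$-measurable event $\{K_{\tau_0}+|\bar A|\le L\}$. As $L$ is arbitrary and $K,A$ are tame, we get $x=\oP(1)$. This proves \eqref{eq:steer}.

By \eqref{eq:lip} and a finite net, \eqref{eq:steer} holds uniformly in $|\lambda|\le L$ for each fixed $L$. By a diagonal argument there are $L_n\to\infty$ such that it holds uniformly in $|\lambda|\le L_n$.

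\medskip
\emph{Step 4: the separation can be steered.}
Put $\alpha=L_n^{-1/2}$ and $\Pi_t=\alpha(\alpha I+\Gamma_t)^{-1}$. Then $\Pi$ is decreasing, $0\le\Pi\le I$, and
\begin{equation}\label{eq:decomp}
\zeta_t=\Pi_t\zeta_t+\Gamma_t\lambda_t,\qquad\lambda_t:=\Pi_t\zeta_t/\alpha .
\end{equation}
With probability $1-o(1)$ we have $\sup_I|\lambda_t|\le L_n$. We show that $\Pi\zeta=\oP(1)$.

Let $E$ be the spectral projection of $S$ onto the eigenvalues at most $\alpha^{-1/4}$. Then $|(I-E)\xi|^2\le\alpha^{1/4}\,\xi:S\xi$. By \eqref{eq:kappa},
\[
E\xi\xi^\top E\le|\xi|^2E\le\alpha^{-1/2}|\xi|^2S^{-2}\le C\alpha^{-1/2}|\xi|^2\kappa .
\]
Moreover $\int_I\tr(\Pi\,d\Gamma)=\alpha\log\det(I+\Gamma_{\tau_1}/\alpha)\le m\alpha\log(1+1/\alpha)$. With \eqref{eq:energy} this gives
\[
R^{-2}\int_I|\Pi^{1/2}\xi|^2ds\le2\alpha^{1/4}R^{-2}\int_I\xi:S\xi\,ds+C\alpha^{1/2}\log(1+1/\alpha)=\oP(1).
\]
Since $\Pi$ is decreasing, It\^o's formula shows that
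\[
0\le\zeta_t^\top\Pi_t\zeta_t\le2\int_{\tau_0}^t\zeta^\top\Pi\,d\zeta+R^{-2}\int_I|\Pi^{1/2}\xi|^2ds .
\]
Apply Lemma~\ref{lem:sub}(2) to the negative of the stochastic integral. We obtain $|\Pi\zeta|^2\le\zeta^\top\Pi\zeta=\oP(1)$.

\medskip
\emph{Step 5: conclusion.}
By \eqref{eq:zeta}, \eqref{eq:decomp} and Step~4, we have $\Delta_t/R=\bar\sigma\Gamma_t\lambda_t+\oP(1)$ on $I$. So Step~3 and \eqref{eq:lip} give $\Ec_t(\Delta_t/R)=\oP(1)$ on $I$. Now \eqref{eq:excess} and Lemma~\ref{lem:sub}(2) improve \eqref{eq:energy} to $\int_I\xi:S\xi\,ds=\oP(R^2)$.

As $S\ge cI$, it follows that $\int_I|\xi|^2ds=\oP(R^2)$. Hence $\zeta=\oP(1)$, and $\Delta=\oP(R)$ on $I$. By the definition of $\tau_1$, with probability $1-o(1)$ either $\tau_0=\infty$, or $\tau_1=T$ and $|\Delta|<R$ on $I$. In both cases $\sup_{t\le T}|\Delta_t|<R$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dense}}\label{sec:proofs}

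We return to the original meaning of $Y$.

\begin{proposition}\label{prop:monge}
Under {\rm(A)} or {\rm(B)}, the optimal coupling of $Z+G$ and $Y$ is unique and of Monge type.
\end{proposition}

\begin{proof}
By \eqref{eq:unif} and \eqref{eq:verif}, the supremum of $\J$ equals $\lim_n\int V_n(0,0,y)\,\nu_0(dy)$, whatever the joint law of $(U_0,Y_0)$ is. So an optimal coupling maximizes both terms of \eqref{eq:split} separately.

The first term is a classical transport problem on $H$. Its source $\sum_ik_iU_0^i$ is a non-degenerate Gaussian vector. By \cite[Theorem 6.2.10]{AGS}, quadratic transport from a non-degenerate Gaussian measure on a separable Hilbert space to any measure with finite second moment has a unique optimizer, which is a map. The function $y\mapsto u(0,y;\cdot)$ is injective because $u(0,y;0)=y$. Hence $Y_0=T_0(U_0)$ for a map $T_0$ which is the same for all optimal couplings.

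Fix an optimal coupling, with $W^\circ,\bar W^\circ$ independent of it. By \eqref{eq:unif} its control is $2\delta_n$-optimal for the $n$-th problem, and its state in that problem converges to $Y$. Let $\hat Y^n$ be the optimal state of the $n$-th problem. By Proposition~\ref{prop:stab}, $\hat Y^n\to Y$ in probability, locally uniformly on $[0,1)$.

The feedback $\rho^*$ does not involve $W^\perp$. So $\hat Y^n$ is an adapted functional of $(W,U,W^\circ,\bar W^\circ)$, and this functional does not depend on the coupling. The same is then true of its limit $Y$. Finally, $(W,U,Y)$ is independent of $(W^\circ,\bar W^\circ)$, so $Y$ is a functional of $(W,U)$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the last assertion remains. Let $\pi^*$ be the optimizer and $T\in L_{2,ad}$ the process with $Y=T$ under $\pi^*$. For $X'\in L_{2,ad}$ put
\[
\overline\phi(X')=\max_{\pi\text{ bicausal}}\E_\pi\langle X',Y\rangle_H=\tfrac12\big(\E\|X'\|_H^2+\E\|Y\|_H^2-\AW_2^2(X',Y)\big).
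\]
The first expression shows that $\overline\phi$ is convex and Lipschitz. The second shows its invariance.

Let $X_j\to X$ in $L_{2,ad}$, and let $\pi_j$ be optimal for $X_j$. By compactness and uniqueness $\pi_j\to\pi^*$, so $\E_{\pi_j}\|Y-T\|_H^2\to0$. Therefore
\[
0\le\overline\phi(X_j)-\overline\phi(X)-\E\langle X_j-X,T\rangle_H\le\E_{\pi_j}\langle X_j-X,Y-T\rangle_H=o\big(\|X_j-X\|_{L_{2,ad}}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Approximate $Z$ in $L_2$ by a process $Z'$ with Lipschitz paths that is adapted to $W'_t=W_t-W_{t\wedge t_0}$ for some $t_0>0$. We encode the noise in high frequencies of the path.

Choose pairwise disjoint infinite sets $A_1,A_1',A_2,A_2',\ldots$ of positive integers. For such a set $A$ put $\psi_A(t)=e_1\sum_{j\in A}2^{-j}\cos(16^jt)$. Let $(f_i)$ be a dense sequence in $H$ consisting of Lipschitz functions. Since $\psi_{A_i}\to0$, the functions $f_i+\psi_{A_i}$ are dense too. For sufficiently small and rapidly decreasing $\epsilon_i>0$ set
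\[
X_t=Z'_t+\sum_i\epsilon_i\psi_{A'_i}(t)\,W'^i_t+\sum_i\epsilon_i\big(f_i(t)+\psi_{A_i}(t)\big)U_t^i .
\]
This process is continuous, it is $\eta$-close to $Z$ in $L_2$, and it has the form required in (B). Let $\mu$ be its law.

The first coordinate of $X$ is $h(t)+\sum_j2^{-j}\cos(16^jt)h_j(t)$. Here $h_j=\epsilon_iU^i$ for $j\in A_i$, $h_j=\epsilon_iW'^i$ for $j\in A_i'$, and $h_j=0$ otherwise. Almost surely, $h$ and the $h_j$ are bounded in the H\"older space $C^{1/3}$. So for $\varphi\in C_c^\infty(0,t)$,
\[
2^{j+1}\int\varphi(s)X^1_s\cos(16^js)\,ds=\int\varphi h_j\,ds+O(2^j16^{-j/3}),
\]
and the error tends to $0$. Thus $X$ generates the filtration of $(W',U)$. Martingales of this filtration and of that of $W$ remain martingales for $(W,U)$. In particular $\AW_2(Z,\mu)<\eta$.

Every bicausal coupling of $(Z+G$ as in Proposition~\ref{prop:monge}, here equal to $X)$ with $\nu$ restricts to a bicausal coupling of $\mu$ and $\nu$. Conversely, a bicausal coupling of $\mu$ and $\nu$ extends by adding an independent copy of $W|_{[0,t_0]}$. Neither operation changes the cost. So the extension of an optimal coupling of $\mu$ and $\nu$ is the unique optimizer of Proposition~\ref{prop:monge}. Under it, $Y$ is a functional of $(W,U)$, while $(W',U,Y)$ is independent of $W|_{[0,t_0]}$. Hence $Y$ is an adapted functional of $X$.
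\end{proof}

\section{Failure of Brenier's theorem for path-dependent drifts}\label{sec:no}

In this section $X$ is an arbitrary filtered process with filtration $(\F_t)$, and $\|\cdot\|$ is the norm of $L_2(\P)$. For $I=[a,a+h]$ and a random variable $F$ we write
\[
\Delta_IF=\E[F|\F_{a+h}]-\E[F|\F_a].
\]
For a Brownian motion, $\Delta_I$ denotes the increment over $I$. If $I$ runs through the $n$ cells of a partition, orthogonality shows that the average of $\|\Delta_IF\|^2$ is at most $\|F\|^2/n$.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $F^X=\int_0^1X_s\,ds$. For a Brownian motion $B$ in any bicausal coupling we have $\E\langle X,B\rangle_H=\E[F^X\cdot B_1]$. Let $F^1$ be the first coordinate of $F^X$. Split the martingale $\E[F^1|\F_t]-\E[F^1|\F_0]$ as $m^{a}+m^\perp$. Here $m^a$ is continuous with $d\langle m^a\rangle=\phi_t^2\,dt$, $\phi\ge0$, and $m^\perp$ is the sum of the purely discontinuous part and the continuous part with singular bracket. In every bicausal coupling, $m^\perp$ is orthogonal to all Brownian motions.

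Suppose that $\{\phi=0\}$ has positive $dt\otimes\P$-measure. Take an optimal coupling with $B$, and replace $dB^1$ by independent noise on this set. The result is optimal and not of Monge type, so (1) holds. This case does not occur for $X=Z+G$, where $\phi_t^2\ge\sum_i(\int_t^1k_i^1ds)^2>0$ for $t<1$.

From now on assume $\phi>0$ almost everywhere. Then $\hat B=\int\phi^{-1}dm^a$ is an $(\F_t)$-Brownian motion. For the targets in (2), Monge couplings correspond to $d$-dimensional $(\F_t)$-Brownian motions $B$. If there is none, take $b=0$. Otherwise there is one with first coordinate $\hat B$. Indeed, complete $\hat B$ by $\int o^j\cdot dB$, $2\le j\le d$, where the $o^j$ are predictable, orthonormal and orthogonal to $d\langle B,\hat B\rangle/dt$.

\medskip
\emph{Step 1: the target.}
For $k\ge1$ let $J_k=[2^{-k-1},3\cdot2^{-k-2}]$. We shall choose intervals $I_k=[a_k,a_k+h_k]\subseteq J_k$ and numbers $0<\omega_k\le2^{-k-2}$, $k\geq 0$. Let $L_k$ be the interval of length $\omega_k$ directly after $I_k$, and let $L_0=[\frac12,\frac12+\omega_0]$. Define
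\[
b(t,Y)=e_1\Big(\vartheta_11_{L_0}(t)+\sum_{k\ge1}\vartheta_k\vartheta_{k+1}1_{L_k}(t)\Big),\qquad\vartheta_k=\sgn(Y^1_{a_k+h_k}-Y^1_{a_k}).
\]
This drift is non-anticipating, and it vanishes on every $I_k$. So $\vartheta_k=\sgn\Delta_{I_k}B^1$, and $Y$ and $B$ are adapted functionals of each other. With $M_k=\omega_k^{-1}\int_0^1X^1_s\,|L_k\cap[0,s]|\,ds$ we have
\begin{equation}\label{eq:reward}
\E\langle X,Y\rangle_H=\E\Big[F^X\cdot B_1+\omega_0M_0\vartheta_1+\sum_{k\ge1}\omega_kM_k\vartheta_k\vartheta_{k+1}\Big].
\end{equation}
For $\vartheta=\pm1$ put $\mathcal V_0(\vartheta)=\omega_0M_0\vartheta$ and
\begin{equation}\label{eq:dpp}
\mathcal V_k(\vartheta)=\operatorname*{ess\,sup}_B\ \E\big[\omega_kM_k\vartheta_k\vartheta+F^X\cdot\Delta_{I_k}B+\mathcal V_{k-1}(\vartheta_k)\bigm|\F_{a_k}\big],
\end{equation}
where $B$ runs through the $(\F_t)$-Brownian motions. These are stable under pasting of increments. So by backward induction over $I_1,\dots,I_k$, any $B$ which maximizes \eqref{eq:reward} among them attains \eqref{eq:dpp} at $\vartheta=\vartheta_{k+1}$.

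Let $D_k=\frac12(\mathcal V_k(1)-\mathcal V_k(-1))$. It depends only on $I_1,\dots,I_k$ and $\omega_0,\dots,\omega_k$. Changing the signs of both $\vartheta$ and the increments of $B^1$ on $I_k$ preserves the first term in \eqref{eq:dpp}. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:D}
\|D_k\|\le\|\Delta_{I_k}D_{k-1}\|+\sqrt{h_k}\,\|\Delta_{I_k}F^X\| .
\end{equation}

\medskip
\emph{Step 2: choice of the parameters.}
Let $\epsilon_k=10^{-k}$. For $k\ge1$ choose $c_k>0$, and then $\omega_k$, such that
\[
\frac1{|J_k|}\int_{J_k}\P(\phi_t<2c_k)\,dt\le\frac{\epsilon_k}{10},\qquad\Big(\frac{2\omega_k\E\|X\|_H^2}{|J_k|}\Big)^{1/2}\le\frac{c_k\epsilon_k^2}{10}.
\]
Put $\eta_k=\omega_kc_k\epsilon_k^2|J_k|^{1/2}/10$, and choose $\omega_0$ with $\|D_0\|\le\eta_1$. Fix a dense sequence $(\Phi_k)$ in $L_2(\F_1)$. We choose the $I_k$ inductively and write $s_k=\sgn\Delta_{I_k}\hat B$.

Assume that $I_1,\dots,I_{k-1}$ have been chosen and $\|D_{k-1}\|\le\eta_k$. Divide $J_k$ into $n$ equal cells $I=[a,a+h]$. Put $\phi_I=\E[h^{-1}\int_I\phi\,dt\,|\,\F_a]$, and let $M_I$ be the variable $M_k$ which results from the choice $I_k=I$. We claim that for large $n$ some cell satisfies
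\begin{gather}
\Big(\E\int_I(\phi-\phi_I)^2dt\Big)^{1/2}+\|\Delta_I(M_I-F^1)\|+\frac{\sqrt{dh}\,\|\Delta_IF^X\|+\|\Delta_ID_{k-1}\|}{\omega_k}\le c_k\epsilon_k^2\sqrt h,\label{eq:c1}\\
\P(\phi_I<c_k)\le\epsilon_k,\label{eq:c2}\\
\|\Delta_ID_{k-1}\|+\sqrt h\,\|\Delta_IF^X\|\le\eta_{k+1},\qquad\|\Delta_I(\Phi_ks_1\cdots s_{k-1})\|\le\tfrac1{10}.\label{eq:c3}
\end{gather}

The step process built from the $\phi_I$ converges to $\phi$ in $L_2(J_k\times\Omega)$. By Markov's inequality, \eqref{eq:c2} therefore fails for a fraction at most $\frac1{10}+o(1)$ of the cells. Condition \eqref{eq:c3} fails for a fraction $o(1)$.

For \eqref{eq:c1}, divide by $\sqrt h$ and average over the cells. The first term and the term containing $F^X$ tend to $0$. The term containing $D_{k-1}$ is at most $c_k\epsilon_k^2/10$ by the choice of $\eta_k$. Up to an $\F_a$-measurable variable, $F^1-M_I$ is an integral of $X^1$ over an interval of length $h+\omega_k\le2\omega_k$, with a weight in $[0,1]$. Hence
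\[
\|\Delta_I(M_I-F^1)\|^2\le2\omega_k\int_0^1\|\Delta_IX^1_s\|^2ds,
\]
and this term contributes at most $c_k\epsilon_k^2/10$ by the choice of $\omega_k$. So \eqref{eq:c1} fails for a fraction at most $\frac15+o(1)$ of the cells. This proves the claim.

Let $I_k$ be such a cell. Then $\|D_k\|\le\eta_{k+1}$ by \eqref{eq:D} and \eqref{eq:c3}, and the induction continues.

\medskip
\emph{Step 3: an optimal map would solve Tsirelson's equation.}
Suppose that an $(\F_t)$-Brownian motion $B$ maximizes \eqref{eq:reward}. Fix $k$, and write $I=I_k$, $h=h_k$ and $\zeta=\vartheta_k\vartheta_{k+1}$. In \eqref{eq:dpp}, compare $B$ with a Brownian motion whose first coordinate has the increments of $\vartheta_{k+1}\hat B$ on $I$. For this competitor $\zeta$ is replaced by $s_k$. Both signs are stochastic integrals over $I$ with respect to Brownian motions. So
\[
\omega_k\,\E[M_k(s_k-\zeta)]\le2\sqrt{dh}\,\|\Delta_IF^X\|+2\|\Delta_ID_{k-1}\| .
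\]
Both signs are orthogonal to $m^\perp$. Therefore \eqref{eq:c1} yields
\[
2\,\E\big[\phi_I|\Delta_I\hat B|\,1_{\zeta\ne s_k}\big]=\E\big[\phi_I\,\Delta_I\hat B\,(s_k-\zeta)\big]\le2c_k\epsilon_k^2\sqrt h .
\]
By \eqref{eq:c2}, we have $\phi_I|\Delta_I\hat B|\ge c_k\epsilon_k\sqrt h$ outside an event of probability $2\epsilon_k$. Hence $\P(\vartheta_k\vartheta_{k+1}\ne s_k)\le3\epsilon_k$.

So with probability at least $\frac23$ we have $\vartheta_k\vartheta_{k+1}=s_k$ for all $k$. It follows that
\[
\E[\vartheta_1s_1\cdots s_{k-1}\cdot s_k\vartheta_{k+1}]\ge\tfrac13\qquad\text{for every }k.
\]
The variable $s_k\vartheta_{k+1}$ is a martingale increment over $I_k$ of norm one. By \eqref{eq:c3},
\[
\tfrac13\le\|\Delta_{I_k}(\vartheta_1s_1\cdots s_{k-1})\|\le\|\vartheta_1-\Phi_k\|+\tfrac1{10}\qquad\text{for every }k .
\]
This contradicts the density of $(\Phi_k)$. Thus no Monge coupling is optimal, even among Monge couplings, and (2) holds.
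\end{proof}

\appendix
\section{Auxiliary results}

Processes on a stochastic interval are extended to $[0,1]$ by keeping them constant outside it.

\begin{lemma}\label{lem:sub}
Let $x=x^n$ be a sequence of continuous local submartingales on $[0,1]$ with $x_0=0$, and let $C^x$ be the increasing part of $x$.
\begin{enumerate}
\item If $\sup_tx_t=\OP(1)$, then $x$ is tame and $C^x_1=\OP(1)$.
\item If $\sup_tx_t=\oP(1)$, then $\sup_t|x_t|+C^x_1=\oP(1)$.
\item If $x_1\le\oP(1)$ and $\sup_tx_t\le L+\oP(1)$ for a constant $L$, then $\sup_t|x_t|=\oP(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stop $x$ when it reaches a level $a>0$. Then $a-x$ is a non-negative supermartingale starting at $a$. So for the stopped process, $\E C^x_1\le a$ and $\P(\inf x\le-r)\le a/r$. Doob's inequality bounds the expected number of upcrossings of any given interval in terms of $a$ and its length. On $\{\sup|x|\le r\}$, every oscillation by more than $\eta$ crosses one of finitely many intervals of length $\eta/2$. Taking $a$ large proves (1), and taking $a$ small proves (2).

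For (3), stop $x$ at the level $L+1$. With probability $1-o(1)$ this changes nothing. The stopped process is a submartingale bounded from above, and $\E x_1^+\to0$. Doob's maximal inequality gives $\sup x=\oP(1)$, and (2) applies.
\end{proof}

\end{document}
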